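\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\SOt}{\widetilde{\mathrm{SO}}}
\newcommand{\Ot}{\widetilde{\mathrm O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GS}{\mathrm{GSpin}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sym}[1]{\langle #1\rangle}

\begin{document}
\title{The characters of stable orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
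\maketitle

\begin{abstract}
\noindent For an even lattice of rank at least $5$ and real Witt index at least $2$, we give a necessary and sufficient condition for the stable special orthogonal group to be perfect. We also compute its abelianisation. The computation is complete except for the contribution of the prime $2$ when the greatest common divisor of all inner products is $2$ modulo $4$. For lattices containing two hyperbolic planes the answer depends on just two integers.
\end{abstract}

\noindent Modular forms of orthogonal type, Borcherds products among them, usually transform with a character of the modular group. These characters also give the torsion line bundles on the associated moduli stack. We study them for the stable groups $\SOt^+(L)$ and $\Ot^+(L)$ of an even lattice $L$.
\smallskip

\noindent\emph{Notation.} Lattices are even and non-degenerate, over $\ZZ$ or $\ZZ_p$. We put $q(x)=(x,x)/2$ and $L_p=L\otimes\ZZ_p$. The hyperbolic plane is $U$, and a root is a vector with $q=-1$. The greatest common divisors of the values of $(\ ,\ )$ and of $q$ on a lattice $M$ are $s(M)$ and $t(M)$, so $t(M)\mid s(M)\mid 2t(M)$. Over $\ZZ_p$ we take them to be powers of $p$. For profinite groups, commutator subgroups are understood to be closed.
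\medskip

The closest earlier result is due to Gritsenko, Hulek and Sankaran \cite[Theorem~1.7]{GHS}. Let $\rank_p(L)$ be the rank of the Gram matrix modulo $p$. They proved that $\SOt^+(L)$ is perfect and $\Ot^+(L)\ab\cong\ZZ/2$ whenever
\begin{equation}\label{ghs}
L\supset 2U,\qquad \rank_2(L)\ge6,\qquad \rank_3(L)\ge5.
\end{equation}
This sharpened work of Vaserstein \cite{Va} and, for K3 lattices, of Kondo \cite{Ko}. Outside the range \eqref{ghs}, the answer is known for particular families. The one we shall use is that of the paramodular groups, for which Gritsenko and Hulek \cite[Theorem~2.1]{GH1} found
\begin{equation}\label{para}
\Gamma_t\ab\cong\ZZ/\gcd(2t,12)\times\ZZ/\gcd(t,12).
\end{equation}
Desreumaux \cite{De} constructed a character of order $3$ for $2U\oplus A_2(-3)$.

We replace \eqref{ghs} by the exact condition, and we determine the characters that appear when it fails. Section~\ref{sec:main} contains the statements and some examples. In Section~\ref{sec:global} the problem is made local, as in \cite{GHS}, by the congruence subgroup property and strong approximation. Section~\ref{sec:gen} provides generators and relations. The local groups are computed in Sections~\ref{sec:three}--\ref{sec:one}, and Section~\ref{sec:proofs} finishes the proofs.

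\section{Abelianisations}\label{sec:main}

In this section $L$ is a lattice over $\ZZ$ \emph{of rank $n\ge5$ and real Witt index at least $2$}. The group $\Ot(L)$ consists of the isometries that act trivially on $L^\vee/L$, and $\SOt(L)$ is its subgroup of determinant $1$. A superscript $+$ denotes the kernel of the real spinor norm, normalised as in \cite{GHS} to be trivial on reflections in negative vectors.

Let $W_p$ be the quotient of $L/pL$ by its radical $\{x\mid (x,L)\equiv0,\ q(x)\equiv0\}$. The \emph{type} of $L$ at $p$ is $\rho_p=\dim W_p$. For $\rho_p=2$ or $4$ we attach the sign $+$ if $W_p$ is a sum of hyperbolic planes, and $-$ otherwise. We have $\rank_p(L)=\rho_p$ for odd $p$, and $\rank_2(L)=2\lfloor\rho_2/2\rfloor$.

\begin{theorem}\label{perfect}
The group $\SOt^+(L)$ is perfect if and only if
\begin{itemize}
\item the type at $2$ is $4^-$ or at least $6$;
\item the type at $3$ is $4^-$ or at least $5$;
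\item the type at every prime $p\ge5$ is at least $3$.
\end{itemize}
In that case $L$ contains a root and $\Ot^+(L)\ab\cong\ZZ/2$.
\end{theorem}

With two hyperbolic planes there is a closed formula, free of rank conditions.

\begin{theorem}\label{twoU}
Let $L=2U\oplus L_0$, $s=s(L_0)$ and $t=t(L_0)$. Then
\begin{align*}
\SOt^+(L)\ab&\cong\ZZ/\gcd(s,12)\times\ZZ/\gcd(t,6),\\
\Ot^+(L)\ab&\cong\ZZ/2\times\ZZ/\gcd(s,12).
\end{align*}
\end{theorem}

Both theorems come from a computation of the local groups
\[
A_p=\Spin(L_p)\ab .
\]
Here $\Spin(L_p)$ is the spin group inside the even Clifford algebra $C^+(L_p)$. We write $\epsilon_p\in A_p$ for the class of $-1$, and $\epsilon=(\epsilon_p)_p$. For a binary lattice $P$, put $T(P,d)=\{z\in C^+(P)/d\mid z\bar z=1\}$. The splittings of $L_p$ used below exist by Hensel's lemma.

\begin{theorem}\label{table}
We have $\SOt^+(L)\ab\cong\bigl(\prod_pA_p\bigr)/\sym\epsilon$, and the factors are as follows.
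\begin{enumerate}
\item[(i)] Type $4^+$ or $\ge5$. Write $L_p=2U\oplus M_1$. Then
\[
A_p\cong\ZZ_p/\gcd(s(M_1),12)\times\ZZ_p/\gcd(t(M_1),12),\qquad\epsilon_p=(0,6).
\]
\item[(ii)] Type $4^-$. Then $A_p=0$.
\item[(iii)] Type $3$. Then $A_p=0$ for $p\ge5$, and $A_3\cong\ZZ/3$. For $p=2$ write $L_2=U\oplus M$. If $q(M)$ meets $2+4\ZZ_2$, then $A_2\cong(\ZZ/2)^{n-2}$ and $\epsilon_2=0$. Otherwise $A_2\cong\ZZ/4\times(\ZZ/2)^{n-3}$ and $\epsilon_2=(2,0)$.
\item[(iv)] Type $2^-$. Write $L_p=P\oplus M$ with $P$ unimodular of rank $2$, and put $t=t(M)$. Then $A_p\cong T(P,t)$, of order $(p+1)t/p$.
\item[(v)] Type $2^+$. Write $L_p=U\oplus M$ and $t=t(M)$. Then $A_p$ is the finite abelian group presented in Proposition~\ref{split}. If $p$ is odd or $8\mid t$, it is $(\ZZ/t)^\times\times(M/24M)^2$.
\item[(vi)] Type $\le1$, $p$ odd. Let $s_1\mid s_2\mid\cdots$ be the elementary divisors of the Gram matrix of $L_p$. Take an orthogonal basis in the corresponding order, and let $P$ be spanned by its first two vectors. Then
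\[
A_p\cong T(P,s_3)\times(\ZZ/s_2)^{n-2}\times(\ZZ/s_1)^{\binom{n-1}2}.
\]
\item[(vii)] $p=2$ and $4\mid s(L)$. In the Lie ring $\Lambda^2L_2$, let $\fh$ be the kernel of the linear map $x\wedge y\mapsto\frac14\bigl((x,y)+q(x)q(y)\bigr)\bmod2$. Then $A_2\cong\{\pm1\}\times\fh/[\fh,\fh]$.
\end{enumerate}
In the products displayed in (iv)--(vii), $\epsilon_p$ is the element $-1$ of the first factor.
\end{theorem}

Exactly one case is missing from this list, namely $p=2$ with $s(L)\equiv2\bmod4$. There we have no formula for $A_2$. We show only that it is the abelianisation of an explicit finite $2$-group and that it is larger than $\sym{\epsilon_2}$ (Remark~\ref{gap}). Theorems~\ref{perfect} and~\ref{twoU} are not affected by this exception.

\begin{theorem}\label{Oplus}
If $L$ contains a root, then
\[
\Ot^+(L)\ab\cong\ZZ/2\times\Bigl(\prod_pA_p/(\sigma-1)A_p\Bigr)\Big/\sym\epsilon ,
\]
where $\sigma$ acts on $A_p$ as conjugation by any root of $L_p$. It is inversion in cases (iv) and (vi), and it is given by \eqref{sigma} if $L_p$ contains $U$. If $L$ has no root and $\rho_2\ne1$, then $\Ot^+(L)=\SOt^+(L)$.
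\end{theorem}

\begin{example}
Let $P$ be the binary lattice with $q=x^2+xy-y^2$. The lattice $U\oplus P\oplus E_8(-6)$ has signature $(2,10)$ and type $4^-$ at $2$ and at $3$. It violates all three conditions in \eqref{ghs}, but its group $\SOt^+$ is perfect.
\end{example}

\begin{example}
For $L=U\oplus U(7)\oplus E_8(-7)$ we get $\SOt^+(L)\ab\cong(\ZZ/7)^\times/\{\pm1\}\cong\ZZ/3$. This lattice has a root, and $\rank_2(L)=\rank_3(L)=12$. So the Kneser conditions of \cite{GHS} do not force $\SOt^+(L)\ab$ to be a $2$-group, and that part of \cite[Theorem~1.3]{GHS} needs a further hypothesis.
\end{example}

\begin{example}
The condition on the Witt index cannot be dropped. For the unimodular lattice of signature $(1,17)$, the group $\mathrm O^+$ is the semidirect product of its reflection subgroup with a diagram automorphism of order $2$ \cite[Ch.~27]{CS}. It therefore has a non-trivial character other than $\det$.
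\end{example}

\section{Spin groups and strong approximation}\label{sec:global}

Let $M$ be a lattice over $R=\ZZ$ or $\ZZ_p$, spanning the quadratic space $V$. In the Clifford algebra $C(M)$ we have $x^2=q(x)$ for $x\in M$, and we write $g\mapsto\bar g$ for reversal. Put
\[
\GS(M)=\{g\in C^+(M)^\times\mid gVg^{-1}=V\}.
\]
The norm $\nu(g)=g\bar g$ is a homomorphism to $R^\times$, with kernel $\Spin(M)$. The following lemma is known; for odd $p$ see \cite[Lemma~2.6]{MP}, whose method we follow.

\begin{lemma}\label{lift}
Conjugation gives $\GS(M)/R^\times\cong\SOt(M)$. An element of $\Ot(M)$ of determinant $-1$ has the form $x\mapsto-gxg^{-1}$ for an odd unit $g$ of $C(M)$.
\end{lemma}
\begin{proof}
For $y\in M^\vee$, the graded commutator with $y$ is the graded derivation extending $x\mapsto(y,x)$, so it preserves $C(M)$. Hence for $g\in\GS(M)$
\begin{equation}\label{der}
g^{-1}yg-y=g^{-1}(yg-gy)\in C(M)\cap V=M .
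\end{equation}
Thus $g$ acts as an element of $\SOt(M)$.

Conversely, give $N=M\oplus\mathrm{Hom}(M,R)$ the form $q(x)+\phi(x)$. This lattice is a sum of hyperbolic planes, so $C(N)$ is a matrix algebra over $R$. Any $\gamma\in\Ot(M)$, extended by the identity on $V^\perp$, preserves $N$. A product of vectors of $V$ that induces $\gamma$ therefore normalises $C(N)$, and so some scalar multiple $g$ of it is a unit of $C(N)$. Both $g$ and $g^{-1}$ lie in $C(N)\cap C(V)=C(M)$.
\end{proof}

\begin{proposition}\label{global}
For $L$ as in Section~\ref{sec:main}, we have $\Spin(L)\ab\cong\prod_pA_p$ and $\SOt^+(L)=\Spin(L)/\{\pm1\}$.
\end{proposition}
\begin{proof}
The norm $\nu=\pm1$ represents the spinor norm, so the second statement follows from Lemma~\ref{lift}.

The algebraic group $\Spin(V)$ is absolutely almost simple, simply connected, $\QQ$-isotropic and of real rank at least $2$. By property (T), $\Spin(L)\ab$ is finite. Every subgroup of finite index in $\Spin(L)$ is a congruence subgroup. Indeed the congruence kernel is central \cite{Kn,Ra}, and it is then trivial because the group of real points is not simply connected \cite[Theorems~2 and~3]{PR}. By strong approximation, the profinite completion of $\Spin(L)$ is therefore $\prod_p\Spin(L_p)$.
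\end{proof}

\section{Transvections and generators}\label{sec:gen}

From here until Section~\ref{sec:proofs}, all lattices are over $R=\ZZ_p$ unless stated otherwise. We put $G=\Spin(L)$ and $A=G\ab$, written additively, and $\epsilon$ is the class of $-1$.

For vectors $a,b$ of a lattice $M$ we have $aba=(a,b)a-q(a)b\in M$. It follows that $k=1+ab$ lies in $\GS(M)$ whenever
\[
k\bar k=1+(a,b)+q(a)q(b)
\]
is a unit. In that case $k^{-1}a$, $ak^{-1}$ and $bk^{-1}$ belong to $M$.

Suppose that $L=U\oplus M$, where $U$ has the standard basis $e,f$. For $a,b\in M$ and $k\in\GS(M)$, define elements of $G$ by
\[
u(a)=1+ea,\qquad v(b)=1+bf,\qquad h(k)=ef\,k+fe\,\bar k^{-1}.
\]
The maps $u$, $v$ and $h$ are homomorphisms, and the first two lift the Eichler transvections. For instance, $u(a)$ fixes $e$, sends $x\in M$ to $x+(a,x)e$, and sends $f$ to $f-a-q(a)e$. Multiplying out, we find
\begin{gather}
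v(b)h(k)u(a)=ef\,k+e\,ka+bk\,f+fe(\bar k^{-1}+bka),\label{expand}\\
h(k)u(a)h(k)^{-1}=u(ka\bar k),\qquad h(k)v(b)h(k)^{-1}=v(\bar k^{-1}bk^{-1}).\label{conj}
\end{gather}
If $k=1+ab$ is a unit, then $\bar kb=bk$, and \eqref{expand} gives
\begin{equation}\label{swap}
u(a)v(b)=v(bk^{-1})\,h(k)\,u(k^{-1}a).
\end{equation}
This is the quasi-inverse relation of Jordan pair theory \cite{Lo}. A special case, due to Eichler, is used in \cite[\S4]{GHS}.

\begin{lemma}\label{cell}
If $g\in G$ and $(g(e),f)$ is a unit, then $g=v(b)h(k)u(a)$ for unique $a,b,k$. If $p\mid t(M)$, this applies to every $g\in G$. If $t(M)=1$, it applies to $u(a')g$ for a suitable $a'\in M$.
\end{lemma}
\begin{proof}
Choose $b$ so that $v(-b)g$ preserves the line $Re$. Then choose $a$ so that $g'=v(-b)gu(-a)$ also preserves $Rf$. Now $g'$ commutes with $ef$, so $g'=efk+fek'$ with $k,k'\in C^+(M)$. Since $\nu(g')=1$ we have $k'=\bar k^{-1}$, and since $g'$ normalises $M$ we have $k\in\GS(M)$. Uniqueness follows from \eqref{expand}.

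If $p\mid t(M)$, then $g$ acts on $U/pU$ through $C^+(U)/p$, hence diagonally.

Now let $t(M)=1$ and $g(e)=\lambda e+m+\mu f$. Suppose that $(u(a')g(e),f)=\lambda+(a',m)-\mu q(a')$ vanishes modulo $p$ for all $a'$. Then $p\mid\lambda$. Also $\mu$ is a unit, since otherwise $(g(e),L)\subset pR$. So $q$ is additive modulo $p$ on $M$, which means $p\mid s(M)$. But then $\mu q(a')\equiv(a',m)\equiv0$ for all $a'$, a contradiction.
\end{proof}

The induction in the next lemma resembles arguments from the theory of Lipschitz monoids \cite{HM}.

\begin{lemma}\label{gens}
Let $L$ be any lattice over $R$.
\begin{enumerate}
\item[(i)] $\GS(L)$ is generated by $R^\times$ and the units $1+ab$ with $a,b\in L$.
\item[(ii)] Let $d>1$ be a power of $p$. Every $g\in\GS(L)$ with $g\equiv1\bmod d$ is a product of a scalar in $1+dR$ and inverses of elements $1+ab$ with $a\in dL$.
\item[(iii)] If $L=P\oplus M$ with $p\mid t(M)$, then $\GS(L)$ is generated by $\GS(P)$ and the elements $1+ab$ with $a\in L$, $b\in M$.
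\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the rank. Let $b\in L$ be primitive, and choose $y\in L^\vee$ with $(y,b)=1$ and $q(y)\ne0$. Put $L'=L\cap y^\perp$. Write $g\in\GS(L)$ as $g_0+g_1b$ with $g_0,g_1\in C(L')$. Then $yg-gy=-g_1$, so $a=-g^{-1}g_1$ lies in $L$ by \eqref{der}, and
\[
g(1+ab)=g_0 .
\]
If $1+ab$ is a unit, it follows that $g_0\in\GS(L')$. This is the case if $g\equiv1\bmod d$, for then $a\in dL$; this proves (ii). It is also the case if $b$ lies in the radical of $L/pL$. Taking $b\in M$ and $y\in M^\vee$ proves (iii).

For (i) we may now assume that the radical of $L/pL$ is zero. Rank at most $1$ is trivial. In rank $2$, choose $w$ with $q(w)$ a unit; then $C^+(L)=wL$, so $g=1+wb$ for some $b$. In rank at least $3$ we have $L=U\oplus M$ with $t(M)=1$. The element $1+(\lambda-1)ef$ has norm $\lambda$, so we may assume $g\in\Spin(L)$. The result follows from Lemma~\ref{cell}, the identity $h(k)=k\,(1+(\nu(k)^{-1}-1)fe)$, and induction.
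\end{proof}

For $L=U\oplus M$, let $\alpha(a)$, $\beta(b)$ and $\chi(k)$ be the classes of $u(a)$, $v(b)$ and $h(k)$ in $A$. They generate $A$, and $\epsilon=\chi(-1)$. By \eqref{conj},
\begin{equation}\label{inv}
\alpha(ka\bar k)=\alpha(a),\qquad\beta(kb\bar k)=\beta(b)\qquad(k\in\GS(M)).
\end{equation}
The numbers $\lambda^2-1$ with $\lambda\in R^\times$ generate the ideal $24R$, so $24\alpha=24\beta=0$. For a unit $k=1+ab$, relations \eqref{swap} and \eqref{inv} give
\begin{equation}\label{chi}
\chi(1+ab)=\alpha(a-k^{-1}a)+\beta(b-bk^{-1})=-\alpha(aba)-\beta(bab).
\end{equation}
If $1+2ab$ is a unit, we can apply this to both $(2a,b)$ and $(a,2b)$, and we obtain
\begin{equation}\label{two}
2\alpha(aba)=2\beta(bab).
\end{equation}
Finally, conjugation $\sigma$ by the root $e-f$ interchanges $e$ and $f$ in $C^+(L)$. Hence
\begin{equation}\label{sigma}
\sigma\alpha=-\beta,\qquad\sigma\beta=-\alpha,\qquad\sigma\chi(\lambda)=-\chi(\lambda)\quad(\lambda\in R^\times).
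\end{equation}

\section{Type at least three}\label{sec:three}

Here $L=U\oplus M$ with $t(M)=1$. We call $w\in M$ a \emph{unit vector} if $q(w)\in R^\times$.

\subsection{Upper bounds}

Let $w$ be a unit vector. The element $(e+q(w)^{-1}f)w$ of $G$ conjugates $v(b)$ to $u(-wbw)$. Therefore
\begin{equation}\label{weyl}
\beta(b)=-\alpha(wbw).
\end{equation}
Every scalar has the form $1+w\cdot\mu w$. So Lemma~\ref{gens}(i) and \eqref{chi} show that $A=\alpha(M)$. Applying \eqref{chi} with $a=w$ and $b=-2w/q(w)$ gives
\begin{equation}\label{eps}
\epsilon=6\alpha(w).
\end{equation}
If $p=2$, then \eqref{two} for $b$ and for $-b$ gives $4\alpha(aba)=0$. Since $wMw=M$, we get $4\alpha=0$. Thus $12A=0$ for every $p$, and in particular $A=0$ for $p\ge5$.

Suppose that $m\in M$ is orthogonal to $x,a\in M$ and that $k=1+xm$ is a unit. Then $ka\bar k=a-(x,a)m-q(m)xax$, so
\begin{equation}\label{rel}
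(x,a)\,\alpha(m)=-q(m)\,\alpha(xax).
\end{equation}

\emph{Type $4^+$ or $\ge5$.} Write $M=U_1\oplus M_1$, where $U_1\cong U$ has basis $e_1,f_1$. By \eqref{rel},
\[
\alpha(m)=-q(m)\alpha(e_1)=-q(m)\alpha(f_1)\qquad(m\in M_1).
\]
So $A$ is generated by $\xi=\alpha(e_1)$ and $\eta=\alpha(e_1-f_1)$, and $t(M_1)\eta=0$. Additivity of $\alpha$ gives $s(M_1)\xi=0$, and $\epsilon=6\eta$ by \eqref{eps}. Hence $A$ is a quotient of the group in Theorem~\ref{table}(i).

\emph{Type $4^-$.} Write $M=P\oplus M_1$, where $C^+(P)/p$ is a field with $p^2$ elements and $p\mid t(M_1)$. Choose a unit $k\in C^+(P)$ such that $k^2-1$ is a unit. Since $ka\bar k=k^2a$ for $a\in P$, we have $\alpha(P)=0$. Then \eqref{rel} gives $\alpha(M_1)=0$, so $A=0$.

\emph{Type $3$, $p=3$.} We have $M=Rw\oplus M_1$ with $3\mid t(M_1)$. Relation \eqref{rel} with $x=a=w$ gives $\alpha(M_1)=0$, so $|A|\le3$.

\emph{Type $3$, $p=2$.} Now $s(M)$ is even, and $q\equiv\ell\bmod2$ for a linear form $\ell\colon M\to R$. The unit vectors span $M$, and each of them satisfies $2\alpha(w)=\epsilon$. Hence $2A=\sym\epsilon$.

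Suppose that $q(m)\equiv2\bmod4$ for some $m\in M$. Then $w'=w+m$ is a unit vector, and \eqref{weyl} gives $\alpha(www)=\alpha(w'ww')$. Because $(w,w')$ is even and $2\alpha(w')=2\alpha(w)$, this reads
\[
0=\bigl(q(w)+q(w')-(w,w')\bigr)\alpha(w)=q(m)\alpha(w)=\epsilon .
\]

\subsection{Construction of characters}

We show that these bounds are attained by pulling back characters of paramodular groups.

\begin{lemma}\label{pull}
Let $L'=U\oplus M'$ with $t(M')=1$, and put $A'=\Spin(L')\ab$. Let $d>1$ be a power of $p$, and let $\phi\colon M\to M'$ be a linear map with $q\circ\phi\equiv q\bmod d$. Then there is a homomorphism $A\to A'/dA'$ sending $\alpha(a)$ to $\alpha(\phi a)$.
\end{lemma}
\begin{proof}
Extend $\phi$ by the identity on $U$. It induces a ring homomorphism $C(L)\to C(L')/d$. By Lemma~\ref{gens}(i), the image of any $g\in G$ lifts to some $g'\in\GS(L')$, and $\nu(g')\equiv1\bmod d$. After multiplying by $1+(\nu(g')^{-1}-1)ef$ we may assume $g'\in\Spin(L')$.

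It remains to see that an element of $\Spin(L')$ congruent to $1$ modulo $d$ has its class in $dA'$. By Lemma~\ref{cell} and \eqref{expand}, it equals $v(b)h(k)u(a)$ with $a,b\in dM'$ and $k\equiv1\bmod d$. By Lemma~\ref{gens}(ii), $k$ lies in the group generated by the elements $1+xy$ with $x\in dM'$; the scalars in $1+dR$ are of this form too. So $\chi(k)\in dA'$ by \eqref{chi}.
\end{proof}

For the integral lattice $\Lambda_{2t}=U\oplus U_1\oplus\ZZ w_0$ with $q(w_0)=-t$, the isogeny $\mathrm{Sp}_4\to\mathrm{SO}_5$ identifies $\Gamma_t/\{\pm1\}$ with $\SOt^+(\Lambda_{2t})$ \cite{GH2}. Thus $\Spin(\Lambda_{2t})\cong\Gamma_t$. Comparing \eqref{para} and Proposition~\ref{global} with our upper bounds, we see that Theorem~\ref{table}(i) holds for $\Lambda_{2t}$ at every prime, with $\xi$ and $\eta$ generating the two factors.

\emph{Type $4^+$ or $\ge5$.} Put $s=s(M_1)$ and $t=t(M_1)$. We may assume $s>1$. If $s=t$, put $\ell=0$. If $s=2t$, then $q/t$ is additive modulo $2$ on $M_1$, so $q\equiv-t\ell^2\bmod s$ for some linear form $\ell$ on $M_1$. Apply Lemma~\ref{pull} with $L'=\Lambda_{2t}\otimes R$ and $d=s$, where $\phi$ is the identity on $U_1$ and $\phi(m)=\ell(m)w_0$ on $M_1$. We get a surjection from $A$ to $R/\gcd(s,12)\times R/\gcd(t,12)$, as required.

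\emph{Type $3$, $p=3$.} Take $L'=\Lambda_6\otimes R$ and $d=3$, with $\phi(w)=e_1+q(w)f_1$ and $\phi(M_1)=0$. The image of $\alpha(w)$ is non-zero, so $A\cong\ZZ/3$.

\emph{Type $3$, $p=2$.} For $L'=\Lambda_2\otimes R$, the group $A'\cong\ZZ/2$ is generated by $\alpha(e_1)=\alpha(w_0)$. Given any linear form $\lambda$ on $M$, take $d=2$ and $\phi(a)=\lambda(a)e_1+\ell(a)w_0$. The resulting character sends $\alpha(a)$ to $\lambda(a)+\ell(a)$. Hence $A/2A\cong M/2M$.

If $q$ takes no value in $2+4R$ on $M$, then it is divisible by $4$ on $\ker\ell$. Take $L'=\Lambda_8\otimes R$ and $d=4$, with $\phi(w)=e_1+q(w)f_1$ and $\phi(m)=(w,m)f_1$ for $m\in\ker\ell$. The image of $\alpha(w)$ in $(\ZZ/4)^2$ has order $4$, so $\epsilon\ne0$.

This proves parts (i)--(iii) of Theorem~\ref{table}.

\section{Type two}\label{sec:two}

Here $L=P\oplus M$, where $P$ is unimodular of rank $2$ and $t=t(M)$ is divisible by $p$.

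\subsection{The non-split case}

In this case $\cO=C^+(P)$ is the unramified quadratic extension of $R$. We have $x\bar\kappa=\kappa x$ for $\kappa\in\cO$ and $x\in P$. Let $T\subset\cO^\times$ be the group of elements of norm $1$.

\begin{proposition}\label{nonsplit}
The inclusion $T\subset G$ induces $T(P,t)=T/(T\cap(1+t\cO))\cong A$.
\end{proposition}
\begin{proof}
For $m\in M$, consider the subgroup $E_m=\{\kappa+xm\mid\kappa\in\cO^\times,\ x\in P\}$ of $\GS(L)$. We claim that these subgroups generate $\GS(L)$. Choose $x_0\in P$ with $q(x_0)=-1$. For $m,m'\in M$ and $k=1+m'm$ we have
\begin{align*}
(1+x_0m')(1+x_0m)&=(1+x_0(m+m')k^{-1})\,k,\\
1+(x+m')m&=(1+xmk^{-1})\,k\qquad(x\in P).
\end{align*}
The claim now follows from Lemma~\ref{gens}(iii).

Put $Q=\GS(L)/[G,G]$. Let $\zeta\in T$ be a root of unity of order $p+1$. Since $\GS(L)=\cO^\times G$, the image of $\zeta$ is central in $Q$. The elements of $E_m$ with $\kappa\equiv1\bmod p$ form a pro-$p$ group $N$, and $E_m=\cO^\times N$. Conjugation by $\zeta$ sends $\kappa+xm$ to $\kappa+\zeta^2xm$, so its fixed points in $N$ lie in $\cO^\times$. For a coprime action, fixed points map onto the fixed points of any quotient. Hence the image of $E_m$ in $Q$ is that of $\cO^\times$. It follows that $Q$ is a quotient of $\cO^\times$ and that $A$ is a quotient of $T$.

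For $x,x'\in P$ put $\kappa=1-q(m)xx'$ and $g=1+\kappa^{-1}(x+x')m$. Then
\[
(1+xm)(1+x'm)=\kappa g,\qquad(1+x'm)(1+xm)=g\bar\kappa .
\]
Since $Q$ is abelian, $\kappa/\bar\kappa$ is trivial in $Q$ for every $\kappa\in1+t\cO$. Every $z\in T\cap(1+t\cO)$ is such a ratio: take $\kappa=\theta+z\bar\theta$, where $\theta+\bar\theta=1$.

Conversely, sending $M$ to zero gives a ring homomorphism $C(L)\to C(P)/t$, and hence a homomorphism $G\to T(P,t)$. On $T$ this is reduction modulo $t$. It is onto because the norm maps $1+t\cO$ onto $1+tR$.
\end{proof}

\subsection{The split case}

Now $P=U$. Every element $1+ab$ with $a,b\in M$ is a unit, and $C(M)/p$ is an exterior algebra.

\begin{proposition}\label{split}
The group $A$ is the universal abelian group generated by homomorphisms $\alpha,\beta\colon M\to A$ and $\chi\colon R^\times\to A$ subject to the following relations, for $a,b,x,y\in M$ and $\mu\in R$:
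\begin{enumerate}
\item[(R1)] $\alpha$ and $\beta$ vanish on $24M$ and on the vectors $xya+ayx+xyayx$;
\item[(R2)] $2\alpha(aba)=2\beta(bab)$;
\item[(R3)] $\chi(1+\mu q(a))=-q(a)\bigl(\mu\alpha(a)+\mu^2\beta(a)\bigr)$.
\end{enumerate}
Moreover $\epsilon=\chi(-1)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{gens}(i), (R1) is equivalent to \eqref{inv}. The other two relations are \eqref{two} and the case $b=\mu a$ of \eqref{chi}. So the group $B$ with this presentation maps to $A$, and the map is onto by Lemma~\ref{gens}(i) and \eqref{chi}. The group $B$ is finite, because $\chi(1+24tR)=0$.

From now on $\alpha,\beta,\chi$ take values in $B$. Let $c(a,b)$ denote either of the expressions on the right of \eqref{chi}; they agree by \eqref{inv}. It suffices to extend $\chi$ to a continuous homomorphism $\GS(M)\to B$ with $\chi(1+ab)=c(a,b)$. For then Lemma~\ref{cell}, \eqref{conj} and \eqref{swap} show that
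\[
v(b)h(k)u(a)\longmapsto\beta(b)+\chi(k)+\alpha(a)
\]
is a homomorphism $G\to B$, and it induces an inverse of $B\to A$.

In $\GS(M)\times B$, put $\sym{a,b}=(1+ab,c(a,b))$ and $Z=\{(\lambda,\chi(\lambda))\mid\lambda\in R^\times\}$. With $k=1+ab$, the following rules hold.
\begin{enumerate}
\item[(a)] $\sym{\mu a,b}=\sym{a,\mu b}$ and $\sym{a,\mu a}\in Z$.
\item[(b)] $\sym{a,b+b'}=\sym{a,b}\sym{k^{-1}a,b'}$ and $\sym{a'+a,b}=\sym{a',bk^{-1}}\sym{a,b}$.
\item[(c)] Conjugation by $\sym{a,b}$ sends $\sym{x,y}$ to $\sym{kx\bar k,\bar k^{-1}yk^{-1}}$.
\end{enumerate}
Rule (a) follows from (R2) and (R3), since $\mu^2-\mu\in2R$. Rule (c) follows from \eqref{inv}. For (b), rewrite $u(a)v(b)v(b')$ and $u(a')u(a)v(b)$ using \eqref{swap}, once in a single step and once in two steps. Comparing the results by Lemma~\ref{cell} and \eqref{conj}, and using \eqref{inv} and the first expression for $c$, gives (b).

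For $j\ge0$ let $\Sigma_j$ be generated by $Z$ and all $\sym{a,p^jb}$. By (c) it is normal in $\Sigma_0$. Each vector on the right of (b) and (c) is congruent modulo $pM$ to the one obtained by setting $k=1$. So by (a)--(c), the class of $\sym{a,p^jb}$ in $\Sigma_0/\Sigma_{j+1}$ depends only on $a$ and $b$ modulo $p$, is central, and is bi-additive and alternating. If $x_1,x_2,\dots$ is a basis of $M$, every element of $\Sigma_j$ therefore has the form
\[
\prod_{i<l}\sym{x_i,p^jn_{il}x_l}\cdot\tau,\qquad0\le n_{il}<p,\quad\tau\in\Sigma_{j+1}.
\]
Suppose that its first coordinate is $1$. The first coordinate of $\tau$ is a scalar modulo $p^{j+1}$, so comparing coefficients of $x_ix_l$ gives $n_{il}=0$ for all $i<l$. Hence $\Sigma_0\cap(1\times B)$ lies in every $\Sigma_j$.

For large $j$, an element of $\Sigma_j$ has the form $(\lambda k,\chi(\lambda))$ with $k\equiv1\bmod p^j$, and $\chi(1+p^jR)=0$. Thus $\Sigma_0\cap(1\times B)$ is trivial. By Lemma~\ref{gens}(i), $\Sigma_0$ is the graph of the required extension, which is continuous by Lemma~\ref{gens}(ii).
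\end{proof}

If $p$ is odd or $8\mid t$, then $tM\subset24M$. The relations then reduce to $24\alpha=24\beta=0$ and $\chi(1+tR)=0$. This proves parts (iv) and (v) of Theorem~\ref{table}.

\begin{example}
For the Enriques lattice $N=U\oplus U(2)\oplus E_8(-2)$, at $p=2$ we have $M\cong5U(2)$. Let $x,y$ be the standard basis of one summand and let $a$ be orthogonal to it. Then (R1) gives $2\alpha(a)=2\beta(a)=0$. So $2\alpha=2\beta=0$, and $\chi=0$ by (R3). There are no further relations. Hence $\SOt^+(N)\ab\cong(\ZZ/2)^{20}$, and Theorem~\ref{Oplus} gives $\Ot^+(N)\ab\cong(\ZZ/2)^{11}$.
\end{example}

\section{Type at most one}\label{sec:one}

In this section the answer comes from the Lie algebra, as it does for principal congruence subgroups in the work of Lee and Szczarba \cite{LS}.

\subsection{Odd primes}

Choose an orthogonal basis $x_1,\dots,x_n$ of $L$ such that $q_i=q(x_i)$ generates $s_iR$. Then $p\mid q_2$. Write elements of $C(L)$ as $g=\sum_Sg_Sx_S$, where the $x_S$ are the ordered monomials, and define
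\[
\wt(g)=\min_S\Bigl(\mathrm{ord}_p(g_S)+\tfrac12\sum_{i\in S}\mathrm{ord}_p(q_i)\Bigr).
\]
Then $\wt(gg')\ge\wt(g)+\wt(g')$. Every even monomial other than $1$ has positive weight, so $g_\emptyset$ is a unit for $g\in G$.

For $i<j$ let $d_{ij}=s_k$, where $k$ is the least index different from $i$ and $j$. Sending all other basis vectors to zero gives a ring homomorphism $C(L)\to C(Rx_i+Rx_j)/d_{ij}$. If $j\ge3$, then $(x_ix_j)^2\equiv0\bmod d_{ij}$. We therefore obtain a homomorphism
\[
\Phi\colon G\to T(P,s_3)\times\prod_{i<j,\ j\ge3}R/d_{ij},\qquad g\mapsto\bigl(g_\emptyset+g_{12}x_1x_2,\ (g_{ij}/g_\emptyset)\bigr).
\]
Its target is the group in Theorem~\ref{table}(vi). The elements
\[
\pm(1+cx_ix_j)\big/\sqrt{1+c^2q_iq_j}\qquad(c\in R)
\]
lie in $G$, and their images generate the target. It remains to prove that $\ker\Phi\subset[G,G]$.

Let $1\ne g=1+X\in\ker\Phi$. Then $r=\wt(X)>0$. Modulo terms of weight at least $2r+\wt(x_i)$, the vector $gx_ig^{-1}$ equals
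\[
x_i+[X,x_i]=x_i+2\sum_{S\ni i}X_Sx_Sx_i .
\]
So the terms of $X$ with $|S|\ge4$ have weight at least $2r$. The same is true of $X_\emptyset$, because $g\bar g=1$. Thus $g\equiv1+\sum g_{ij}x_ix_j$ modulo terms of weight greater than $r$.

Since $g\in\ker\Phi$, we can write $g_{ij}=2cq_k$ with $c\in R$ and $k$ as above. Put $I=cx_ix_k$ and $J=x_kx_j$. These elements anticommute and have positive weight. Scalar multiples of $1+I$ and $1+J$ lie in $G$, and their commutator is
\[
1+2IJ(1+I)^{-1}(1+J)^{-1}.
\]
This equals $1+g_{ij}x_ix_j$ up to terms of weight greater than $r$. Dividing $g$ by the product of these commutators gives an element $g'\in\ker\Phi$ with $\wt(g'-1)\ge r+\frac12$. Iterating, we find $g\in[G,G]$. This proves part (vi).

\subsection{The prime two}

We use the following standard facts \cite[Chs.~4 and~9]{DDMS}. Let $\fa$ be a Lie lattice over $\ZZ_2$ with $[\fa,\fa]\subset4\fa$. Then $\exp\fa$ is a uniform pro-$2$ group, and $\log$ identifies its Frattini quotient with $\fa/2\fa$. The additive and multiplicative cosets of $2^j\fa$ coincide. The next lemma is of the kind proved for saturable groups in \cite{GS}; we give a direct proof.

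\begin{lemma}\label{lie}
Let $\fg$ be a Lie lattice over $\ZZ_2$ with $[\fg,\fg]\subset4\fg$, and let $2\fg\subset\fh\subset\fg$ be a sublattice. Then $H=\exp\fh$ satisfies $H\ab\cong\fh/[\fh,\fh]$.
\end{lemma}
\begin{proof}
Put $\fc=[\fh,\fh]$ and $\fc'=[2\fg,\fh]$, so that $2\fc\subset\fc'\subset\fc\subset2\fh$. For $X,Y\in\fh$ we have
\[
\log(e^Xe^Ye^{-X}e^{-Y})=[X,Y]+\tfrac12[X+Y,[X,Y]]+\cdots .
\]
As in the Campbell--Hausdorff series, the coefficients in degree $k$ lie in $2^{1-k}\ZZ_2$. A left-normed bracket of length $k\ge3$ in $X$ and $Y$ lies in $4^{k-2}[\fg,\fh]=2^{2k-5}\fc'$, and in twice this lattice if $Y\in2\fg$. So the series is congruent to $[X,Y]$ modulo $\fc'$, and modulo $2\fc'$ if $Y\in2\fg$. Hence the logarithms of commutators lie in $\fc$ and span $\fc/2\fc$. Since $[\fc,\fc]\subset4\fc$, it follows that $[H,H]=\exp\fc$.

For $j\ge1$, the lattice $\fa=2^j\fh+\fc$ also satisfies $[\fa,\fa]\subset4\fa$. So $H^{2^j}[H,H]=\exp\fa$, which has index $[\fh:\fa]$ in $H$. Thus $H\ab$ and $\fh/\fc$ have quotients of the same order modulo $2^j$ for every $j$, and they are isomorphic.
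\end{proof}

Now suppose that $p=2$ and $4\mid s(L)$. The ring $E=\mathrm{Hom}(L^\vee,L)\cong L\otimes L$ satisfies $E^2\subset4E$, so $\exp\colon E\to1+E$ is bijective. Hence $\Ot(L)=\exp\fg$, where $\fg=\Lambda^2L$ is the set of skew-adjoint elements of $E$. Here $x\wedge y$ acts by $z\mapsto(y,z)x-(x,z)y$, and $[\fg,\fg]\subset4\fg$.

The spinor norm factors through the Frattini quotient $\fg/2\fg$. The element $k=1+xy$ of $\GS(L)$ acts on $z\in L^\vee$ by
\[
z\mapsto z+\bigl((y,z)x-(x,z)y\bigr)k^{-1}.
\]
Since $xk^{-1}\equiv x$ and $yk^{-1}\equiv y$ modulo $2L$, its class in $\fg/2\fg$ is $x\wedge y$. Its norm is $1+(x,y)+q(x)q(y)$, which lies in $1+4R$. Therefore $G/\{\pm1\}=\exp\fh$, with $\fh$ as in Theorem~\ref{table}(vii).

Finally, $q\equiv2\ell^2\bmod4$ for some linear form $\ell$. The map $x\mapsto\ell(x)\pi$ defines a ring homomorphism $C(L)\to(\ZZ/4)[\pi]/(\pi^2-2)$, which sends $C^+(L)$ to $\ZZ/4$. So $G\cong\{\pm1\}\times\exp\fh$, and Lemma~\ref{lie} proves part (vii).

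\begin{remark}\label{gap}
Suppose only that $p=2$ and $s(L)$ is even, that is, $\rho_2\le1$. Then $L\subset2L^\vee$, so $\Ot(L)$ acts trivially on $L/2L$. Thus $G/\{\pm1\}$ is a non-trivial pro-$2$ group, and $A\ne\sym\epsilon$. The computation above applies to the sublattice $2L$. It gives the commutator subgroup $K$ of $\Spin(2L)$ explicitly, and $K$ is open and normal in $G$. So $A$ is the abelianisation of the finite $2$-group $G/K$.
\end{remark}

\section{Proofs of the main theorems}\label{sec:proofs}

We return to a lattice $L$ over $\ZZ$ as in Section~\ref{sec:main}. Theorem~\ref{table} follows from Proposition~\ref{global} and Sections~\ref{sec:three}--\ref{sec:one}.

An indefinite lattice of rank at least $4$ represents every non-zero integer that it represents at all primes \cite[Ch.~9, Theorem~1.5]{Ca}. If $\rho_p\ge2$, then $L_p$ contains a unimodular plane, and hence a root.

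\begin{proof}[Proof of Theorem~\ref{Oplus}]
If $r\in L$ is a root, then $\Ot^+(L)$ is the semidirect product of $\SOt^+(L)$ with the group generated by the reflection in $r$. This gives the formula. The product of two roots of $L_p$ lies in $\Spin(L_p)$, so all roots of $L_p$ act in the same way on $A_p$.

In case (iv), a root of $P$ conjugates $z\in T$ to $\bar z=z^{-1}$. In case (vi), we may take $x_1$ to be a root. Then $s_1=1$, and conjugation by $x_1$ changes the sign of each $g_{1j}$ and fixes $g_\emptyset$, so it inverts $\Phi(g)$.

Now suppose that $\Ot^+(L)\ne\SOt^+(L)$ and $\rho_2\ne1$. By Lemma~\ref{lift} there is an odd element $g\in C(L)$ with $g\bar g=-1$. Its image in $C(W_p)$ shows that $\rho_p\ne0$ for every $p$. If $\rho_p=1$, then $p$ is odd and this image is a vector with $q=-1$, which lifts to a root of $L_p$. So every $L_p$ has a root, and therefore so has $L$.
\end{proof}

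\begin{proof}[Proof of Theorem~\ref{perfect}]
Under the stated conditions, parts (i)--(iii) of Theorem~\ref{table} give $A_p=0$ for all $p$. So $\SOt^+(L)$ is perfect. The lattice $L$ has a root because $\rho_p\ge3$ for all $p$, and Theorem~\ref{Oplus} gives $\Ot^+(L)\ab\cong\ZZ/2$.

Suppose instead that the condition fails at $p$. It is enough to show that $A_p\ne\sym{\epsilon_p}$. For $p=2$ and $\rho_2\le1$ this is Remark~\ref{gap}. In case (i) we have $p\le3$ and $p\mid s(M_1)$, so $(1,0)\notin\sym{\epsilon_p}$. In cases (iii)--(vi) we have $|A_p|\ge3$, whereas $2\epsilon_p=0$. For case (v) with $p=2$, note that the group of Proposition~\ref{split} maps onto $(M/2M)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoU}]
Every prime falls under case (i). So $\prod_pA_p\cong\ZZ/\gcd(s,12)\times\ZZ/\gcd(t,12)$, with generators $\xi$ and $\eta$, and $\epsilon=6\eta$. This gives the first formula. The root $e_1-f_1$ sends $\xi$ to $\xi-\eta$ and $\eta$ to $-\eta$. Passing to coinvariants therefore divides out exactly $\sym\eta$, and Theorem~\ref{Oplus} gives the second formula.
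\end{proof}

\begin{thebibliography}{DDMS}
\bibitem[Ca]{Ca} J.W.S.~Cassels, \emph{Rational quadratic forms.} Academic Press, 1978.
\bibitem[CS]{CS} J.H.~Conway, N.J.A.~Sloane, \emph{Sphere packings, lattices and groups.} Third edition, Springer, 1999.
\bibitem[De]{De} C.~Desreumaux, \emph{Construction de formes automorphes r\'eflectives sur un espace de dimension $4$.} J. Th\'eor. Nombres Bordeaux {\bf18} (2006), 89--111.
\bibitem[DDMS]{DDMS} J.D.~Dixon, M.P.F.~du~Sautoy, A.~Mann, D.~Segal, \emph{Analytic pro-$p$ groups.} Second edition, Cambridge University Press, 1999.
\bibitem[GS]{GS} J.~Gonz\'alez-S\'anchez, \emph{On $p$-saturable groups.} J. Algebra {\bf315} (2007), 809--823.
\bibitem[GH1]{GH1} V.~Gritsenko, K.~Hulek, \emph{Commutator coverings of Siegel threefolds.} Duke Math. J. {\bf94} (1998), 509--542.
\bibitem[GH2]{GH2} V.~Gritsenko, K.~Hulek, \emph{Minimal Siegel modular threefolds.} Math. Proc. Cambridge Philos. Soc. {\bf123} (1998), 461--485.
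\bibitem[GHS]{GHS} V.~Gritsenko, K.~Hulek, G.K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties.} J. Algebra {\bf322} (2009), 463--478. Our references are to the version arXiv:0810.1614.
\bibitem[HM]{HM} J.~Helmstetter, A.~Micali, \emph{Quadratic mappings and Clifford algebras.} Birkh\"auser, 2008.
\bibitem[Kn]{Kn} M.~Kneser, \emph{Normalteiler ganzzahliger Spingruppen.} J. reine angew. Math. {\bf311} (1979), 191--214.
\bibitem[Ko]{Ko} S.~Kondo, \emph{On the Albanese variety of the moduli space of polarized K3 surfaces.} Invent. Math. {\bf91} (1988), 587--593.
\bibitem[LS]{LS} R.~Lee, R.H.~Szczarba, \emph{On the homology and cohomology of congruence subgroups.} Invent. Math. {\bf33} (1976), 15--53.
\bibitem[Lo]{Lo} O.~Loos, \emph{Elementary groups and stability for Jordan pairs.} $K$-Theory {\bf9} (1995), 77--116.
\bibitem[MP]{MP} K.~Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties.} Compos. Math. {\bf152} (2016), 769--824.
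\bibitem[PR]{PR} G.~Prasad, A.S.~Rapinchuk, \emph{Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre.} arXiv:0809.1622.
\bibitem[Ra]{Ra} M.S.~Raghunathan, \emph{On the congruence subgroup problem II.} Invent. Math. {\bf85} (1986), 73--117.
\bibitem[Va]{Va} L.N.~Vaserstein, \emph{Normal subgroups of orthogonal groups over commutative rings.} Amer. J. Math. {\bf110} (1988), 955--973.
\end{thebibliography}
\end{document}
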